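\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newcommand{\rea}{\mathbb{R}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\allP}{\overline{\mathbf{P}}}
\newcommand{\calD}{\mathcal{D}}
\newcommand{\calI}{\mathcal{I}}
\newcommand{\calJ}{\mathcal{J}}
\newcommand{\calS}{\mathcal{S}}
\newcommand{\size}{\mathrm{size}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{lemma}[theorem]{Lemma}

\title[Variational bounds by a change of time]{Variational bounds for the quartile operator by a change of time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the variation-norm estimates of Do, Oberlin, and Palsson for the truncated quartile operator, in their whole range of exponents. The scales of all trees in a forest are reparametrized by one common clock, after which the variation is controlled by orthogonality and the martingale square function inequality. The proof needs no form of Bourgain's multi-frequency lemma, no L\'epingle inequality, and no multilinear interpolation.
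\end{abstract}

\maketitle

\section{Introduction}

The subject of this paper is the operator
\[
H^r[f_1,f_2](x)=\Big\|\sum_{P\in\allP:\ |I_P|\ge 2^k}|I_P|^{-1/2}\langle f_1,\phi_{P_1}\rangle\langle f_2,\phi_{P_2}\rangle\phi_{P_3}(x)\Big\|_{V^r_k}.
\]
Here $\allP$ is any collection of quartiles, the $\phi_{P_i}$ are $L^2$-normalized Walsh wave packets (both are defined in Section \ref{termsection}), and
\[
\|g\|_{V^r_k}=\sup_{n,\ k_0<\dots<k_n}\Big(\sum_{j=1}^n|g(k_j)-g(k_{j-1})|^r\Big)^{1/r}.
\]
Without the truncation, the sum is Thiele's quartile operator \cite{T95,T00}, the Walsh model of the bilinear Hilbert transform. We give a new proof of the following theorem of Do, Oberlin, and Palsson \cite{DOP13}.

\begin{theorem}\label{main}
Let $r>2$, $1<p_1,p_2\le\infty$, and $\frac23<q<\infty$, with $\frac1q=\frac1{p_1}+\frac1{p_2}$. Then
\[
\|H^r[f_1,f_2]\|_{q}\le C\|f_1\|_{p_1}\|f_2\|_{p_2},
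\]
where $C$ depends only on $p_1,p_2$, and $r$.
\end{theorem}

The corresponding maximal estimate is due to Thiele \cite{T01}, and to Lacey \cite{L00} for the bilinear Hilbert transform itself. A continuous counterpart of Theorem \ref{main} was obtained in \cite{DOP17} by extending the maximal Bessel inequalities of \cite{L00,DTT} to the variation norm. It is an input to the recent variational estimates of Becker and Durcik \cite{BD} and of Zeng and Fan \cite{ZF}.

The only earlier proof of Theorem \ref{main} that we know is the one in \cite{DOP13}. It linearizes the variation norm and absorbs it into the third wave packet, which destroys orthogonality. A substitute for Bessel's inequality is then obtained from a good-$\lambda$ inequality, two nested decompositions into long and short jumps, the variational Rademacher--Menshov theorem \cite{LL}, and a variational form \cite{NOT,O13} of Bourgain's multi-frequency lemma \cite{B89}. That proof also uses L\'epingle's inequality \cite{Lep}, a John--Nirenberg lemma, and restricted type interpolation \cite{MTT}.

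Of these tools we keep only the elementary splitting of an interval into dyadic pieces that underlies the Rademacher--Menshov theorem. We quote the martingale square function inequality and the dyadic maximal theorem, and we assume no bound for the quartile operator.

\subsection{Structure of the paper}
Sections \ref{termsection} and \ref{auxsection} contain definitions and classical inequalities. In Section \ref{sizesection} we sort quartiles into trees, using $f_1$ and $f_2$ only. Section \ref{forestsection} bounds the variation over a union of trees, and Section \ref{proofsection} sums these bounds.

The new step is in Section \ref{forestsection}. We replace the scale $k$ by the coefficient mass that all the trees together have accumulated above $x$, and cut this new time axis into blocks of length $\delta$. Each block is a sum of wave packets with \emph{constant} coefficients, so orthogonality between trees is still available, and it gives an $L^2$ bound uniform in $\delta$. To sum over $\delta$, any power decay in $L^1$ is enough. For small $\delta$ this decay is obtained one tree at a time, and for large $\delta$ it follows from Chebyshev's inequality.

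The other ideas are borrowed. Changing time by the quadratic variation is classical for a single martingale; see \cite[Section 4]{FV} for a use in variation estimates. Splitting into pieces of equal mass is the method of Christ and Kiselev \cite{CK}, adapted to variation norms in an appendix of \cite{OSTTW}. Dyadic blocks of an index counted along the branches of a dyadic tree also occur, for another purpose, in \cite[Section 3]{AG}. Our handling of trees, including the selection of maximal quartiles and the separation of overlapping from lacunary parts, is standard Walsh phase plane analysis \cite{T00,T01,OT}. The passage from a local estimate to $L^q$ bounds by stopping intervals, and the condition \eqref{admissible} on the exponents, follow Culiuc, Di Plinio, and Ou \cite{CDO}; see also \cite{BM}.

\subsection{Notational conventions}
Functions are defined on $\rea^+=[0,\infty)$. A dyadic interval $I=[n2^k,(n+1)2^k)$ has left half $I_-$ and right half $I_+$. We write
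\[
A_I[f]=\frac1{|I|}\int_I f,\qquad M^t[f](x)=\sup_{I\ni x,\ I\text{ dyadic}}A_I[|f|^t]^{1/t},
\]
and $t'=t/(t-1)$. The symbol $\subset$ allows equality. We fix $r>2$, and constants $C$ depend only on the exponents.

\section{Terminology}\label{termsection}

A dyadic rectangle $R=I_R\times\omega_R$ in $\rea^+\times\rea^+$ is called a \emph{tile} if it has area $1$ and a \emph{quartile} if it has area $4$. Cutting $\omega_P$ into four equal parts divides a quartile $P$ into tiles $P_1,\dots,P_4$, listed by increasing frequency. Write $R\le R'$ if $I_R\subset I_{R'}$ and $\omega_{R'}\subset\omega_R$. This is a partial order on dyadic rectangles, and $P\le P_j$ for each $j$. Two dyadic rectangles of equal area intersect exactly when they are comparable.

The wave packet of a tile $\tau$ is $\phi_\tau=|I_\tau|^{-1/2}w_\tau$, where
\[
w_{I\times[0,1/|I|)}=1_I,\qquad
w_{I\times\omega_\mp}=w_{I_-\times\omega}\pm w_{I_+\times\omega}\quad\text{if }|I||\omega|=2.
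\]
Thus $w_\tau$ is real and $|w_\tau|=1_{I_\tau}$. Induction on this recursion gives the two basic facts about tiles $\tau,\tau'$ (see \cite{T00}):
\begin{align}
&\text{if $\tau\le\tau'$, then $w_{\tau'}1_{I_\tau}$ is equal to $w_\tau$ or to $-w_\tau$;}\label{restrict}\\
&\text{if $\tau\cap\tau'=\emptyset$, then $\langle w_\tau,w_{\tau'}\rangle=0$.}\label{orth}
\end{align}

Fix $f_1,f_2$. Put $a_i(P)=A_{I_P}[f_iw_{P_i}]$ and $c_P=a_1(P)a_2(P)$, and for a collection $\bP$ of quartiles let
\[
V_\bP(x)=\Big\|\sum_{P\in\bP:\ |I_P|\ge2^k}c_Pw_{P_3}(x)\Big\|_{V^r_k}.
\]
Then $H^r[f_1,f_2]=V_{\allP}$, and $V_{\bP\cup\bP'}\le V_\bP+V_{\bP'}$ for disjoint collections. All collections are finite unless stated otherwise; we pass to infinite $\allP$ in Section \ref{proofsection}.

After splitting $\allP$ in two, we may assume that $\log_2|I_P|$ has a fixed parity. Let $\calD$ be the family of dyadic intervals $I\subset\rea^+$ for which $\log_2|I|$ has this parity. \emph{From now on, the time interval $I_R$ of every tile or quartile $R$ belongs to $\calD$.} In $\calD$, the children of $I$ are its four quarters, and $\widehat I$ denotes its parent.

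A \emph{tree} is a collection $T$ of quartiles together with a tile $\tau_T=I_T\times\omega_T$, its \emph{top}, such that $P\le\tau_T$ for all $P\in T$. A member of $T$ is determined by its time interval. The tree is the disjoint union of its \emph{$j$-overlapping parts}
\[
T^{(j)}=\{P\in T:\ P_j\le\tau_T\},\qquad j=1,\dots,4.
\]
We abbreviate $w_{\tau_T}$ to $w_T$. The \emph{leaves} of a nonempty tree are the maximal intervals $K\in\calD$ inside $I_T$ that contain no $I_P$ with $P\in T$. They partition $I_T$, and for each leaf $K$
\begin{equation}\label{leaf}
I_P\subset\widehat K\subset I_T\quad\text{for some }P\in T.
\end{equation}

\begin{claim}\label{treeclaim}
Let $T$ be a tree and $P\in T$. The function $w_Tw_{P_j}$ is constant on each quarter of $I_P$ and on each leaf of $T$. It has integral zero if $P\notin T^{(j)}$.
\end{claim}

\begin{proof}
If $K$ is a quarter of $I_P$, the tile $K\times\omega_P$ lies below both $P_j$ and $\tau_T$, so $w_Tw_{P_j}$ is constant on $K$ by \eqref{restrict}. A leaf that meets $I_P$ lies in one of its quarters. If $P\notin T^{(j)}$, then $P_j\cap\tau_T=\emptyset$ and \eqref{orth} applies.
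\end{proof}

It follows that, for fixed $j$, the functions $w_Tw_{P_j}$ with $P\in T\setminus T^{(j)}$ are pairwise orthogonal. Since $|w_T|=1$ on $I_T$, it also follows that $V_T$ is constant on each leaf of $T$.

\section{Auxiliary estimates}\label{auxsection}

The dyadic maximal theorem states that $\|M^t[f]\|_p\le C\|f\|_p$ for $1\le t<p\le\infty$. We also use Burkholder's square function inequality \cite{Bu}, for the filtration given by $\calD$.

\begin{lemma}\label{burk}
For finitely many $I\in\calD$, let $h_I$ be supported on $I$, constant on each quarter of $I$, and of integral zero. Then
\[
\Big\|\sum_Ih_I\Big\|_r\le C\Big\|\Big(\sum_I|h_I|^2\Big)^{1/2}\Big\|_r.
\]
\end{lemma}

The next lemma is the numerical step of the Rademacher--Menshov argument, as in \cite[Section 3]{LL}. Below, $\delta$ ranges over all integer powers of $2$, and
\[
\calJ_\delta=\{[n\delta,(n+1)\delta):\ n=1,2,\dots\}.
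\]
Note that $[0,\delta)$ is left out.

\begin{lemma}\label{chain}
If $\nu$ is a complex measure on $\rea^+$ without atoms and $U_1,\dots,U_n$ are disjoint bounded intervals in $\rea^+$, then
\[
\Big(\sum_l|\nu(U_l)|^r\Big)^{1/r}\le2\sum_\delta\Big(\sum_{J\in\calJ_\delta}|\nu(J)|^r\Big)^{1/r}.
\]
\end{lemma}

\begin{proof}
Remove the endpoints of $U_l$ and partition the rest into maximal dyadic intervals. None of these contains $0$. At most two have a given length, because the middle one of three would have its dyadic parent inside the open interval. Group the pieces by length and apply the triangle inequality in $\ell^r$.
\end{proof}

\section{Two size lemmas}\label{sizesection}

In this section and the next we fix $S\in\calD$, and \emph{all quartiles and tops have their time intervals inside $S$}. For quartiles $P,Q$ define
\[
e(Q,f)=\max_{K\text{ a quarter of }I_Q}\big|A_K[fw_{K\times\omega_Q}]\big|,\qquad
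\size(P,f)=\max_{Q\ge P}e(Q,f).
\]
By \eqref{restrict},
\begin{equation}\label{trivial}
\big|A_{I_Q}[fw_{Q_j}]\big|\le e(Q,f)\le4A_{I_Q}[|f|].
\end{equation}

\begin{lemma}\label{treelemma}
Let $T$ be a tree with $\size(P,f_i)\le1$ for all $P\in T$ and $i=1,2$. Then
\[
\sum_{P\in T^{(3)}}|c_P||I_P|\le|I_T|,\qquad\sum_{P\in T}|c_P|^2|I_P|\le2|I_T|.
\]
\end{lemma}

\begin{proof}
Assume that $T$ is nonempty. Let $K$ be a leaf, and let $\omega$ be the dyadic interval of length $1/|K|$ containing $\omega_T$. The quartile $Q=\widehat K\times\omega$ lies above the quartile $P$ in \eqref{leaf}, and $K\times\omega\le\tau_T$. Hence $|A_K[f_iw_T]|\le e(Q,f_i)\le1$, by \eqref{restrict}. The function $h_i=\sum_KA_K[f_iw_T]1_K$, summed over the leaves, thus satisfies $|h_i|\le1_{I_T}$. By Claim \ref{treeclaim}, $\langle f_i,w_{P_i}\rangle=\langle h_i,w_Tw_{P_i}\rangle$ for $P\in T$, and Bessel's inequality gives
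\[
\sum_{P\in T\setminus T^{(i)}}|a_i(P)|^2|I_P|\le|I_T|,\qquad i=1,2.
\]
The first assertion follows by Cauchy--Schwarz. For the second, note that each $P$ lies outside $T^{(1)}$ or outside $T^{(2)}$, and that $|a_1(P)|,|a_2(P)|\le1$ by \eqref{trivial}.
\end{proof}

For a nonempty collection $\bP$, let $\calI(\bP)$ consist of those $I\in\calD$ with $I_P\subset I\subset S$ for some $P\in\bP$. Given $1<t\le2$, call $f$ \emph{$t$-normalized on $\bP$} if $A_I[|f|^t]\le1$ for all $I\in\calI(\bP)$. To \emph{cut $f$ at height $L$} is to write $f=g+b$ with $g=f1_{\{|f|\le L\}}$. If $f$ is $t$-normalized on $\bP$, then
\begin{equation}\label{cut}
\int_S|g|^v\le L^{v-t}|S|\quad(v\ge2),\qquad A_I[|b|]\le L^{1-t}\quad(I\in\calI(\bP)).
\end{equation}

\begin{lemma}\label{countlemma}
Let $f$ be $t$-normalized on $\bP$ and let $\lambda>0$. Then the collection $\{P\in\bP:\size(P,f)>\lambda\}$ is a union of trees $T$ with
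\[
\sum_T|I_T|\le C\lambda^{-t'}|S|.
\]
\end{lemma}

\begin{proof}
Consider the finitely many quartiles $Q$ that lie above a member of $\bP$ and satisfy $e(Q,f)>\lambda$, and keep the maximal ones. They are pairwise disjoint. Each $P\in\bP$ of size greater than $\lambda$ satisfies $P\le Q\le Q_1$ for one of them, so we take the tiles $Q_1$ as tops.

Cut $f$ at the height $L$ for which $4L^{1-t}=\lambda/2$. By \eqref{trivial} and \eqref{cut}, $e(Q,b)\le\lambda/2$, and so $e(Q,g)>\lambda/2$. Thus each $Q$ contains a tile $\tau$ with $|\langle g,\phi_\tau\rangle|^2\ge\lambda^2|I_Q|/16$. These tiles are disjoint, and Bessel's inequality gives
\[
\sum_Q|I_Q|\le16\lambda^{-2}\int_S|g|^2\le16\lambda^{-2}L^{2-t}|S|=C\lambda^{-t'}|S|.\qedhere
\]
\end{proof}

\section{A variation-norm forest estimate}\label{forestsection}

\begin{proposition}\label{forest}
Let $\bP$ be the union of a finite family $\bT$ of trees, and put $N=\sum_{T\in\bT}|I_T|$. Let $\lambda_1,\lambda_2>0$, and suppose that $\size(P,f_i)\le\lambda_i$ for all $P\in\bP$ and $i=1,2$. Then for $1\le u<2$
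\[
\|V_\bP\|_u\le C\lambda_1\lambda_2N^{1/u}.
\]
\end{proposition}

\begin{proof}
By homogeneity assume $\lambda_1=\lambda_2=1$, and discard the quartiles with $c_P=0$.

\emph{Step 1: Orthogonality.} Call $P\in\bP$ overlapping if $P_3\le\tau_T$ for some $T\in\bT$, and assign it to one such top. Call the other quartiles lacunary, and assign each of them to any one top above it.

The third tiles of the lacunary quartiles are pairwise disjoint. Indeed, suppose that $P,P'\in\bP$ are distinct and $P_3\le P'_3$. Then $|I_{P'}|\ge4|I_P|$, so $|\omega_{P'}|\le|\omega_{P_3}|$. Therefore $P_3\le P'\le\tau_T$ for some $T\in\bT$, and $P$ is overlapping.

We estimate the two classes separately. So we may assume that the trees of $\bT$ are disjoint, and that we are in one of two cases, labelled by an exponent $\kappa$:
\begin{itemize}
\item $\kappa=1$: every $T\in\bT$ has $T^{(3)}=T$;
\item $\kappa=2$: every $T\in\bT$ has $T^{(3)}=\emptyset$, and the tiles $P_3$, $P\in\bP$, are pairwise disjoint.
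\end{itemize}
Give $P$ the mass $\mu_P=|c_P|^\kappa$. By Lemma \ref{treelemma},
\begin{equation}\label{mass}
\sum_{P\in T}\mu_P|I_P|\le2|I_T|\qquad(T\in\bT).
\end{equation}
Moreover, for any numbers $0\le\theta_P\le1$,
\begin{equation}\label{L2}
\Big\|\sum_{P\in\bP}\theta_Pc_Pw_{P_3}\Big\|_2^2\le2\sum_{P\in\bP}\theta_P\mu_P|I_P|.
\end{equation}
For $\kappa=2$ this is immediate from \eqref{orth}. For $\kappa=1$, expand the square and use \eqref{orth} to bound the left side by
\[
2\sum_{P'\in\bP}\theta_{P'}|c_{P'}|\sum_{P\in\bP:\ P_3\le P'_3}|c_P||I_P|.
\]
The inner sum runs over the $3$-overlapping part of a tree with top $P'_3$, so it is at most $|I_{P'}|$ by Lemma \ref{treelemma}.

\emph{Step 2: The change of time.} To each $I\in\calD$ attach the interval
\[
R_I=\Big[\sum_{P\in\bP:\ I_P\supsetneq I}\mu_P,\ \sum_{P\in\bP:\ I_P\supseteq I}\mu_P\Big),
\qquad\text{of length}\quad\sum_{P\in\bP:\ I_P=I}\mu_P.
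\]
Fix $x$ and list the intervals $I\ni x$ of $\calD$ by decreasing length. The corresponding $R_I$ are then consecutive, and they partition $[0,m(x))$, where $m=\sum_{P\in\bP}\mu_P1_{I_P}$. For a Borel set $J\subset\rea^+$ define
\[
\theta_P(J)=\frac{|J\cap R_{I_P}|}{|R_{I_P}|},\qquad F_J=\sum_{P\in\bP}\theta_P(J)c_Pw_{P_3}.
\]
The numbers $\theta_P(J)$ do not depend on $x$. They satisfy
\begin{equation}\label{clock}
\sum_{J\in\calJ_\delta}\theta_P(J)\le1,\qquad
\sum_{P\in\bP}\theta_P(J)\mu_P1_{I_P}(x)=\sum_{I\ni x}|J\cap R_I|\le|J|.
\end{equation}

For fixed $x$, the map $J\mapsto F_J(x)$ is a complex measure without atoms, carried by $[0,m(x))$. For $k<k'$ we have
\[
\sum_{P\in\bP:\ 2^k\le|I_P|<2^{k'}}c_Pw_{P_3}(x)=F_U(x),\qquad
U=\bigcup_{I\ni x:\ 2^k\le|I|<2^{k'}}R_I.
\]
Each such $U$ is an interval, and disjoint ranges of scales give disjoint intervals. Lemma \ref{chain} therefore yields
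\begin{equation}\label{pointwise}
V_\bP\le2\sum_\delta G_\delta,\qquad G_\delta=\Big(\sum_{J\in\calJ_\delta}|F_J|^r\Big)^{1/r}.
\end{equation}

\emph{Step 3: Three bounds for $G_\delta$.} Since $r\ge2$, it follows from \eqref{L2}, \eqref{clock}, and \eqref{mass} that
\begin{equation}\label{G2}
\|G_\delta\|_2^2\le\sum_{J\in\calJ_\delta}\|F_J\|_2^2\le2\sum_{P\in\bP}\mu_P|I_P|\le4N.
\end{equation}
Next, the intervals of $\calJ_\delta$ lie in $[\delta,\infty)$, so $G_\delta$ vanishes outside $\{m>\delta\}$. This set has measure at most $2N/\delta$ by \eqref{mass}. Cauchy--Schwarz and \eqref{G2} give
\begin{equation}\label{Glarge}
\|G_\delta\|_1\le C\delta^{-1/2}N.
\end{equation}

For the third bound, keep the same numbers $\theta_P(J)$ and set, for $T\in\bT$ and $J\in\calJ_\delta$,
\[
F_{J,T}=\sum_{P\in T}\theta_P(J)c_Pw_{P_3},\qquad m_{J,T}=\sum_{P\in T}\theta_P(J)\mu_P1_{I_P}.
\]
Then
\[
\int|F_{J,T}|^r\le C\int m_{J,T}^{r/\kappa}\le C\delta^{r/\kappa-1}\int m_{J,T}.
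\]
For $\kappa=1$ the first inequality is the triangle inequality. For $\kappa=2$ it follows from $\theta_P(J)^2\le\theta_P(J)$ and Lemma \ref{burk}, which applies to $w_TF_{J,T}$ by Claim \ref{treeclaim}. The second inequality holds because $m_{J,T}\le\delta$, by \eqref{clock}. Summing over $J$ with \eqref{clock} and \eqref{mass}, we obtain
\[
\int\sum_{J\in\calJ_\delta}|F_{J,T}|^r\le C\delta^{r/\kappa-1}|I_T|.
\]
The triangle inequality in $\ell^r$ and H\"older's inequality on each $I_T$ now give
\begin{equation}\label{Gsmall}
\|G_\delta\|_1\le\sum_{T\in\bT}\int_{I_T}\Big(\sum_{J\in\calJ_\delta}|F_{J,T}|^r\Big)^{1/r}\le C\delta^{1/\kappa-1/r}N.
\end{equation}

Finally, by H\"older's inequality and \eqref{G2}--\eqref{Gsmall},
\[
\|G_\delta\|_u\le\|G_\delta\|_1^{2/u-1}\|G_\delta\|_2^{2-2/u}
\le CN^{1/u}\min\big(\delta^{1/\kappa-1/r},\delta^{-1/2}\big)^{2/u-1}.
\]
As $r>2\ge\kappa$ and $u<2$, this is summable over $\delta$, and \eqref{pointwise} completes the proof.
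\end{proof}

\section{Proof of Theorem \ref{main}}\label{proofsection}

Let $p_3=q'$ if $q>1$, and $p_3=\infty$ if $q\le1$. The three numbers $1/p_i$ lie in $[0,1)$ and have sum less than $3/2$. At most two of them exceed $1/2$, and in each of the resulting cases $\sum_i\max(1/p_i,1/2)<2$. We can therefore fix $t_1,t_2,t_3$ with
\begin{equation}\label{admissible}
1<t_i<\min(p_i,2),\qquad\frac1{t_1}+\frac1{t_2}+\frac1{t_3}<2.
\end{equation}
The theorem will be deduced from a local estimate.

\begin{proposition}\label{local}
Let $S\in\calD$, and let $\bP$ be a nonempty finite collection of quartiles with time intervals inside $S$. If $f_i$ is $t_i$-normalized on $\bP$ for $i=1,2,3$, then
\[
\int|f_3|V_\bP\le C|S|.
\]
\end{proposition}

\begin{proof}
By \eqref{trivial}, $\size(P,f_i)\le4$ on $\bP$. For $n\ge0$, let $\bP_n$ consist of those $P\in\bP$ for which $n$ is the largest integer with
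\[
\size(P,f_i)\le4\cdot2^{-n/t_i'}\quad\text{for both }i=1,2.
\]
A quartile of $\bP$ that lies in no $\bP_n$ has $c_P=0$. On $\bP_n$ one of the two inequalities fails for $n+1$. So by Lemma \ref{countlemma}, $\bP_n$ is the union of a family $\bT_n$ of trees, which we may take disjoint and nonempty, with $\sum_{T\in\bT_n}|I_T|\le C2^n|S|$. Put $\sigma_n=2^{-n(1/t_1'+1/t_2')}$ and let $1<u<2$. Proposition \ref{forest}, applied to $\bT_n$ and to each of its trees, gives
\[
\|V_{\bP_n}\|_u\le C\sigma_n(2^n|S|)^{1/u},\qquad\|V_T\|_1\le C\sigma_n|I_T|\quad(T\in\bT_n).
\]

Cut $f_3=g+b$ at height $L=2^{n/t_3}$. By H\"older's inequality and \eqref{cut} with $v=u'$,
\[
\int|g|V_{\bP_n}\le L^{1-t_3/u'}|S|^{1/u'}\|V_{\bP_n}\|_u\le C\sigma_n2^{n(1/t_3+2/u-1)}|S|.
\]
If $K$ is a leaf of $T\in\bT_n$, then $\widehat K\in\calI(\bP)$ by \eqref{leaf}, so $A_K[|b|]\le4L^{1-t_3}$ by \eqref{cut}. Since $V_T$ is supported on $I_T$ and constant on its leaves,
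\[
\int|b|V_{\bP_n}\le\sum_{T\in\bT_n}\int|b|V_T\le4L^{1-t_3}\sum_{T\in\bT_n}\|V_T\|_1\le C\sigma_n2^{n/t_3}|S|.
\]
Altogether $\int|f_3|V_{\bP_n}\le C2^{-\epsilon n}|S|$, where
\[
\epsilon=\Big(2-\frac1{t_1}-\frac1{t_2}-\frac1{t_3}\Big)-\Big(\frac2u-1\Big).
\]
By \eqref{admissible}, $\epsilon>0$ when $u$ is close to $2$, and we can sum over $n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $\allP$ be finite and let $f_i\in L^{p_i}$ for $i=1,2,3$. We build a family $\calS$ of stopping intervals, starting from the maximal intervals among the $I_P$, $P\in\allP$. Whenever $S$ has been selected, select also the maximal $I\in\calD$ inside $S$ such that
\[
A_I[|f_i|^{t_i}]>6A_S[|f_i|^{t_i}]\quad\text{for some }i\in\{1,2,3\}.
\]
These intervals have total length at most $|S|/2$. Let $E_S$ be the part of $S$ outside them. The sets $E_S$, $S\in\calS$, are pairwise disjoint, and $|S|\le2|E_S|$.

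Let $\bP(S)$ consist of those $P\in\allP$ for which $S$ is the smallest member of $\calS$ containing $I_P$. If $P\in\bP(S)$, no $I\in\calD$ with $I_P\subset I\subset S$ satisfies the stopping condition. Proposition \ref{local} and homogeneity therefore give
\begin{equation}\label{sparse}
\int|f_3|V_{\bP(S)}\le C|S|\prod_{i=1}^3A_S[|f_i|^{t_i}]^{1/t_i}\le C|S|\inf_S\prod_{i=1}^3M^{t_i}[f_i].
\end{equation}
(If one of the averages vanishes, so does the left side.)

If $q>1$, we sum \eqref{sparse} over $S$, and use H\"older's inequality and the maximal theorem:
\[
\int|f_3|V_{\allP}\le C\sum_{S\in\calS}\int_{E_S}\prod_{i=1}^3M^{t_i}[f_i]\le C\|f_1\|_{p_1}\|f_2\|_{p_2}\|f_3\|_{q'}.
\]
The required bound follows by duality. If $q\le1$, take $f_3=1$. The subadditivity of $y\mapsto y^q$, Jensen's inequality on each $S$, and \eqref{sparse} give
\begin{align*}
\int V_{\allP}^q\le\sum_{S\in\calS}|S|\,A_S[V_{\bP(S)}]^q
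&\le C\sum_{S\in\calS}\int_{E_S}\big(M^{t_1}[f_1]M^{t_2}[f_2]\big)^q\\
&\le C\|f_1\|_{p_1}^q\|f_2\|_{p_2}^q.
\end{align*}
This proves the theorem for finite $\allP$, with a constant independent of $\allP$.

For infinite $\allP$ it remains to interpret the sums and pass to the limit. At a given point, each increment in the variation norm involves finitely many time intervals $I$. For fixed $I$, the Hausdorff--Young inequality puts $(a_i(P))_{I_P=I}$ in $\ell^{t_i'}$, and $1/t_1'+1/t_2'>1/2$ by \eqref{admissible}. Hence the orthogonal series $\sum_{P\in\allP:\,I_P=I}c_Pw_{P_3}$ converges unconditionally in $L^2$. Exhaust $\allP$ by finite collections. Along a subsequence these countably many series all converge almost everywhere, so $V_{\allP}$ is almost everywhere at most the lower limit of the variations of the finite collections. Fatou's lemma finishes the proof.
\end{proof}

\end{document}
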